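\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\def\mF{\mathcal{F}}
\def\mH{\mathcal{H}}
\def\mM{\mathcal{M}}
\def\ve{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The Lichnerowicz inequality on foliations]{The Lichnerowicz inequality on foliations:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang obtained a Lichnerowicz inequality on foliated spin manifolds by analytic localization on the Connes fibration. We show that the ordinary Dirac operator of the adiabatic metric satisfies the same inequality, with the same constant. The proof consists of one formula for the scalar curvature and one completion of a square. It also shows that Zhang's curvature condition yields a metric of positive scalar curvature, whether or not the manifold is spin.
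\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}\label{s0}

On a closed Riemannian spin manifold with scalar curvature $k$, the Lichnerowicz formula \cite{L63} (cf. \cite[Theorem II.8.8]{LM89}) expresses the square of the Dirac operator in terms of the spinor connection:
\begin{align}\label{0.1}
D^2=\nabla^*\nabla+\frac{k}{4}.
\end{align}
Hence $D^2\geq k/4$. Zhang \cite{Z12} found a version of this inequality for foliations, in which only the scalar curvature of the leaves and the variation of the transverse metric along them appear. We give a short proof of his theorem.

Let $M$ be a closed manifold and $F\subseteq TM$ an integrable subbundle. Fix a Riemannian metric $g^{TM}$, and decompose orthogonally
\begin{align}\label{0.2}
TM=F\oplus F^\perp,\qquad g^{TM}=g^F\oplus g^{F^\perp}.
\end{align}
We write $k^F\in C^\infty(M)$ for the scalar curvature of the leaves. In a direction $X\in\Gamma(F)$, the Bott connection $\nabla^B$ sends $U\in\Gamma(F^\perp)$ to the $F^\perp$-component of $[X,U]$. Its failure to preserve $g^{F^\perp}$ is measured by $\omega=(g^{F^\perp})^{-1}\nabla^Bg^{F^\perp}$. Explicitly,
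\begin{align}\label{0.3}
\langle\omega(X)U,V\rangle=X\langle U,V\rangle-\langle[X,U],V\rangle-\langle U,[X,V]\rangle
\end{align}
for $U,V\in\Gamma(F^\perp)$. With local orthonormal frames $f_1,\dots,f_q$ of $F$ and $h_1,\dots,h_{q_1}$ of $F^\perp$, put
$$
|\omega|^2=\sum_{i=1}^q\sum_{s=1}^{q_1}|\omega(f_i)h_s|^2 .
$$
For $0<\ve\leq1$, consider the adiabatic metric
\begin{align}\label{0.4}
g^{TM}_\ve=g^F\oplus\frac{g^{F^\perp}}{\ve^2}.
\end{align}
When $M$ is spin, we denote by $D^\ve$ the ordinary Dirac operator of $g^{TM}_\ve$.

We prove Zhang's theorem \cite[Theorem 0.1]{Z12} in the following form.

\begin{thm}\label{t0.1}
Suppose that $M$ is spin. There is a constant $C\geq0$, determined by $(M,F,g^{TM})$, such that for all $0<\ve\leq1$,
\begin{align}\label{0.5}
(D^\ve)^2+C\ve^2\geq\frac14\left(k^F-\frac14|\omega|^2\right).
\end{align}
In particular, given $c>0$, the formally self-adjoint Dirac operator $D_c=D^\ve$ with $\ve^2=c/(c+C)$ satisfies
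\begin{align}\label{0.6}
D_c^2+c\geq\frac14\left(k^F-\frac14\sum_{i=1}^q\sum_{s=1}^{q_1}|\omega(f_i)h_s|^2\right).
\end{align}
\end{thm}

These are inequalities of quadratic forms on smooth spinors. The constant $C$ is specified in (\ref{2.1}), so $D_c$ is canonical. Neither $F$ nor $F^\perp$ needs to be orientable.

The same argument, applied to functions in place of spinors, gives the following.

\begin{cor}\label{t0.2}
If $k^F-\frac14|\omega|^2>0$ on the closed manifold $M$, then $M$ carries a Riemannian metric of positive scalar curvature. If moreover $M$ is spin, then its $KO$-characteristic number $\widehat{\mathcal A}(M)$ vanishes.
\end{cor}

\begin{rem}\label{t0.3}
The second assertion is \cite[Corollary 0.2]{Z12}. Zhang \cite{Z17} later proved it assuming only $k^F>0$, by means of deformed sub-Dirac operators on the Connes fibration. We do not recover that stronger vanishing theorem. Whether $k^F>0$ alone yields a metric of positive scalar curvature on $M$ is a longstanding question (see \cite{Z17} and \cite[Section 1]{Ch26}). The answer is positive for simply connected $M$ of dimension at least five \cite[Corollary 0.4]{Z17}.
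\end{rem}

The only earlier proof of (\ref{0.6}) that we know is the original one. There the foliation is lifted to the noncompact fibration of Connes \cite{Co86}, and a sub-Dirac operator on the total space is compressed to Gaussian sections near an embedded copy of $M$, following Bismut and Lebeau \cite{BL91}. The inequality comes out of a long series of estimates in three parameters.

Our proof stays on $M$. Consider the vector field
\begin{align}\label{0.7}
H=\frac12\sum_{i=1}^q\Tr[\omega(f_i)]\,f_i\in\Gamma(F),
\end{align}
which is, up to sign, the mean curvature vector of $F^\perp$. The scalar curvature of $g^{TM}_\ve$ turns out to be
\begin{align}\label{0.8}
k^{TM,\ve}=\left(k^F-\frac14|\omega|^2\right)+\left(|H|^2-2\dv H\right)+O(\ve^2),
\end{align}
where $\dv$ is the divergence on $M$. In (\ref{0.1}), the second bracket is exactly the term that completes $\nabla^*\nabla$ to another nonnegative operator.

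Both steps have precedents. The limit of $k^{TM,\ve}$ was computed by Liu--Zhang \cite{LZ01} and Liu--Wang \cite{LW09}, and (\ref{0.8}) is a rearrangement of the formula in \cite[Appendix A]{Z12}. We derive it anew from a classical formula in an orthonormal frame; adapted frames are used for a similar purpose in \cite{N22}. Isolating the divergence of a mean curvature vector is familiar from Walczak's formula \cite{W90}. When $H$ is a gradient, $k+2\dv H-|H|^2$ is Perelman's weighted scalar curvature, and our completion of the square amounts to his weighted Lichnerowicz formula \cite[Remark 1.3]{P02} (see also \cite{BO22}, and compare \cite{Hij86}).

The closest antecedent is \cite[Remark A.1]{Z12}, where the same square is completed in codimension one. The coefficient of $|\omega|^2$ recorded there is $-\frac34$, which suggested that the adiabatic limit on $M$ is too weak to give (\ref{0.6}). Our observation is that the coefficient is $-\frac14$, and that this is so in every codimension. Remark \ref{t2.1} accounts for the discrepancy.

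We establish (\ref{0.8}) in Section \ref{s1}, and deduce Theorem \ref{t0.1} and Corollary \ref{t0.2} in Section \ref{s2}. Appendix \ref{sA} is not needed for these results. It shows that (\ref{0.6}) for the particular operator exhibited in \cite{Z12} also follows from Theorem \ref{t0.1}.

\section{Scalar curvature in the adiabatic limit}\label{s1}

This section is local and involves no spin structure. Section \ref{s1.1} expresses the scalar curvature through the brackets of an orthonormal frame. In Section \ref{s1.2} we rescale the frame.

\subsection{Scalar curvature in an orthonormal frame}\label{s1.1}

Let $e_1,\dots,e_n$ be a local orthonormal frame on a Riemannian manifold with Levi-Civita connection $\nabla$ and scalar curvature $k$. Put
\begin{align}\label{1.1}
\gamma_{abl}=\langle[e_a,e_b],e_l\rangle,\qquad d_a=\dv e_a=\sum_b\gamma_{bab}.
\end{align}
The next formula is classical, and we include its proof.

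\begin{lemma}\label{t1.1}
One has
\begin{align}\label{1.2}
k=-\sum_a\left(2e_a(d_a)+d_a^2\right)-\frac14\sum_{a,b,l}\gamma_{abl}\left(\gamma_{abl}+2\gamma_{alb}\right).
\end{align}
\end{lemma}

\begin{proof}
Let $A_a$ be the endomorphism $Y\mapsto\nabla_Ye_a$. By the definition of curvature,
$$
R(Y,e_a)e_a=\nabla_Y(\nabla_{e_a}e_a)-(\nabla_{e_a}A_a)Y-A_a^2Y.
$$
Take the trace in $Y$ and sum over $a$. Since $\Tr[A_a]=d_a$ and $\sum_a\nabla_{e_a}e_a=-\sum_ad_ae_a$, this gives
$$
k=-\sum_a\left(2e_a(d_a)+d_a^2\right)-\sum_a\Tr[A_a^2].
$$
The Koszul formula reads $2\langle A_ae_b,e_l\rangle=-(\gamma_{abl}+\gamma_{alb})-\gamma_{bla}$. The bracket is symmetric in $b,l$ and the last term is antisymmetric. Therefore
\[
4\sum_a\Tr[A_a^2]=\sum_{a,b,l}\left((\gamma_{abl}+\gamma_{alb})^2-\gamma_{bla}^2\right)
=\sum_{a,b,l}\gamma_{abl}\left(\gamma_{abl}+2\gamma_{alb}\right).\qedhere
\]
\end{proof}

\subsection{Rescaling the transverse metric}\label{s1.2}

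We return to $(M,F)$. The volume density of $g^{TM}_\ve$ is a constant multiple of the density $dv$ of $g^{TM}$, so the operator $\dv$ is the same for all $\ve$. So is the length $|H|$, because $H$ is tangent to $F$.

\begin{prop}\label{t1.2}
There are functions $r_\ve\in C^\infty(M)$, bounded uniformly for $0<\ve\leq1$, such that
\begin{align}\label{1.3}
k^{TM,\ve}=k^F-\frac14|\omega|^2+|H|^2-2\dv H+\ve^2r_\ve.
\end{align}
\end{prop}

\begin{proof}
As $M$ is compact, it suffices to work near a point. Let the indices $i,j,m$ refer to $F$ and $s,t,u$ to $F^\perp$. Let $\gamma$, $d$ be the quantities (\ref{1.1}) for the frame $(f_i,h_s)$ of $g^{TM}$, and $\gamma^\ve$, $d^\ve$ those for the frame $(f_i,\ve h_s)$ of $g^{TM}_\ve$. Then $d_i^\ve=d_i$, $d^\ve_s=\ve d_s$, and
\begin{align}\label{1.4}
\begin{aligned}
\gamma^\ve_{ijm}&=\gamma_{ijm},&\qquad
\gamma^\ve_{isj}&=\ve\gamma_{isj},&\qquad
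\gamma^\ve_{sti}&=\ve^2\gamma_{sti},\\
\gamma^\ve_{ijs}&=\ve^{-1}\gamma_{ijs}=0,&
\gamma^\ve_{ist}&=\gamma_{ist},&
\gamma^\ve_{stu}&=\ve\gamma_{stu}.
\end{aligned}
\end{align}
Here $\gamma_{ijs}=0$ is the integrability of $F$. By (\ref{0.3}) and (\ref{0.7}),
\begin{align}\label{1.5}
\langle\omega(f_i)h_s,h_t\rangle=-(\gamma_{ist}+\gamma_{its}),\qquad
H_i:=\langle H,f_i\rangle=\sum_s\gamma_{sis}.
\end{align}
Thus $d_i=d_i^F+H_i$, where $d_i^F=\sum_j\gamma_{jij}$ is the divergence of $f_i$ within the leaves.

Apply (\ref{1.2}) to $g^{TM}_\ve$. In the first sum, the transverse indices contribute $O(\ve^2)$. Since $\dv H=\sum_i(f_i(H_i)+d_i^FH_i+H_i^2)$, the other indices contribute
\begin{align}\label{1.6}
\sum_i\left(2f_i(d_i)+d_i^2\right)=\sum_i\left(2f_i(d_i^F)+(d_i^F)^2\right)+2\dv H-|H|^2.
\end{align}
In the second sum, (\ref{1.4}) shows that a term is $O(\ve^2)$ unless $(a,b,l)$ is of type $(i,j,m)$, $(i,s,t)$ or $(s,i,t)$. Up to $O(\ve^2)$, the last two types contribute
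\begin{align}\label{1.7}
\sum_{i,s,t}\left(\gamma_{ist}(\gamma_{ist}+2\gamma_{its})+\gamma_{sit}^2\right)
=\sum_{i,s,t}(\gamma_{ist}+\gamma_{its})^2=|\omega|^2.
\end{align}
Finally, the terms of type $(i,j,m)$ and the sum on the right of (\ref{1.6}) are those of (\ref{1.2}) for the frame $(f_i)$ on a leaf. Together they produce $k^F$, and (\ref{1.3}) follows.
\end{proof}

\section{The Dirac operator of the adiabatic metric}\label{s2}

In Section \ref{s2.1} we absorb the terms of (\ref{1.3}) that involve $H$, which proves the theorem. Section \ref{s2.2} treats the corollary. Throughout, we take
\begin{align}\label{2.1}
C=\frac14\sup_{0<\ve\leq1}\max_M|r_\ve|.
\end{align}

\subsection{Proof of Theorem \ref{t0.1}}\label{s2.1}

Let $\sigma$ be a smooth section of a Euclidean or Hermitian vector bundle over $M$ with a metric connection $\nabla$. Let $H^*$ be the one-form dual to $H$. With norms taken for $g^{TM}_\ve$,
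$$
\left|\nabla\sigma+\tfrac12H^*\otimes\sigma\right|^2
=|\nabla\sigma|^2+\tfrac12H\left(|\sigma|^2\right)+\tfrac14|H|^2|\sigma|^2.
$$
The divergence theorem gives $\int_MH(|\sigma|^2)\,dv=-\int_M(\dv H)|\sigma|^2dv$. Hence, by (\ref{1.3}),
\begin{multline}\label{2.2}
\int_M\left(|\nabla\sigma|^2+\frac{k^{TM,\ve}}{4}|\sigma|^2\right)dv
=\int_M\left|\nabla\sigma+\tfrac12H^*\otimes\sigma\right|^2dv\\
+\frac14\int_M\left(k^F-\frac14|\omega|^2+\ve^2r_\ve\right)|\sigma|^2dv.
\end{multline}
For the spinor bundle of $g^{TM}_\ve$, the left side equals $\int_M\langle(D^\ve)^2\sigma,\sigma\rangle\,dv$ by (\ref{0.1}). Dropping the first term on the right gives (\ref{0.5}). If $\ve^2=c/(c+C)$, then $0<\ve\leq1$ and $C\ve^2\leq c$, which gives (\ref{0.6}). \qed

\begin{rem}\label{t2.1}
In codimension one, (\ref{2.2}) differs from the identity in \cite[Remark A.1]{Z12} by the potential $\frac18|\omega|^2=\frac12|H|^2$. This is half the difference between the divergence of $H$ on $M$ and its divergence within the leaves. It is the former that enters the integration by parts.

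The coefficient can be tested on the two-torus, with $g^{TM}=dx^2+e^{2\phi(x)}dy^2$, $\phi$ nonconstant, and $F$ spanned by $\partial_x$. Here $k^F=0$, $\omega(\partial_x)=2\phi'$ and $H=\phi'\partial_x$. Use the spin structure defined by the frame $e_1=\partial_x$, $e_2=\ve e^{-\phi}\partial_y$, and write $c(\cdot)$ for the Clifford action. Then
$$
\nabla_{e_1}=e_1,\qquad \nabla_{e_2}=e_2+\frac{\phi'}2c(e_1)c(e_2),\qquad
D^\ve=c(e_1)\Big(e_1+\frac{\phi'}2\Big)+c(e_2)e_2.
$$
For a constant spinor $\sigma_0\neq0$, the spinor $\sigma=e^{-\phi/2}\sigma_0$ is harmonic and satisfies $|\nabla\sigma+\frac12H^*\otimes\sigma|^2=\frac1{16}|\omega|^2|\sigma|^2$. So an identity of the form (\ref{2.2}) can hold only with $-\frac14$ as the coefficient of $|\omega|^2$.
\end{rem}

\subsection{Proof of Corollary \ref{t0.2}}\label{s2.2}

We may assume that $M$ is connected, of dimension $n$. The hypothesis implies $k^F>0$, so $q\geq2$. If $n=2$, then $F=TM$ and $g^{TM}$ already has positive scalar curvature.

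Let $n\geq3$, and choose $\ve$ with $4C\ve^2<\min_M(k^F-\frac14|\omega|^2)$. By (\ref{2.2}) for the trivial real line bundle, the operator $4d^*d+k^{TM,\ve}$ of the metric $g^{TM}_\ve$ is strictly positive on functions. Hence so is the conformal Laplacian
$$
L=\frac{4(n-1)}{n-2}\,d^*d+k^{TM,\ve}.
$$
Its lowest eigenvalue $\lambda>0$ has a positive eigenfunction $\varphi$. The metric $\varphi^{4/(n-2)}g^{TM}_\ve$ has scalar curvature
$$
\varphi^{-\frac{n+2}{n-2}}L\varphi=\lambda\varphi^{-\frac4{n-2}}>0.
$$
The last assertion follows from the theorem of Lichnerowicz \cite{L63} and Hitchin \cite{Hi74} that $\widehat{\mathcal A}$ vanishes on closed spin manifolds of positive scalar curvature. \qed

\appendix

\section{Comparison with the operator from the Connes fibration}\label{sA}

The main theorem of \cite{Z12} refers to an explicit operator, displayed at the end of \cite[Section 2.9]{Z12}. We recall that expression and take it as a definition. We then show that, once normalized, it is a small perturbation of the Dirac operator of an adiabatic metric. No estimate from \cite{Z12} is used.

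The Connes fibration $\pi:\mM\to M$ is the bundle of Euclidean metrics on $TM/F$, and $g^{F^\perp}$ defines a section $\iota:M\to\mM$. One splits $T\mM=\mH\oplus T^V\mM$, where $T^V\mM$ is the vertical bundle and $\mH=\mF\oplus\mF_1^\perp$. Here $\mF$ is the integrable lift of $F$ given by the Bott connection, and $\mF_1^\perp$ projects onto $F^\perp$ along $\iota(M)$. For $0<\beta,\ve\leq1$, put
$$
G=\beta^2\pi^*g^F\oplus\ve^{-2}g^{\mF_1^\perp}\oplus g^{T^V\mM},\qquad
g'=\beta^2g^F\oplus\ve^{-2}g^{F^\perp}=\beta^2g^{TM}_{\beta\ve}.
$$
The metric $g^{\mF_1^\perp}$ is the tautological one, and $g^{T^V\mM}$ is independent of $\beta$ and $\ve$. Along $\iota(M)$, the map $\pi_*$ is an isometry from $(\mH,G)$ to $(TM,g')$.

Write $\overline X\in\Gamma(\mH)$ for the lift of $X\in\Gamma(TM)$, and $\nabla^G$ for the Levi-Civita connection of $G$. Then
\begin{align}\label{a.1}
\widetilde\nabla_XY=\pi_*\left(\nabla^G_{\iota_*X}\overline Y\right)
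\end{align}
is a connection on $TM$ preserving $g'$. Lift it to spinors and set $\widetilde D=\sum_ac(e_a)\widetilde\nabla_{e_a}$, where $(e_a)=(\beta^{-1}f_i,\ve h_s)$. Zhang's operator is
\begin{align}\label{a.2}
\widehat D^{\beta,\ve}=\frac12\left(\widetilde D+\widetilde D^*\right).
\end{align}
The adjoint refers to the volume density of $\iota^*G$ at $\beta=\ve=1$, which we write as $\rho^2dv$ with $\rho>0$.

\begin{prop}\label{tA.1}
There are constants $C_1,C_2>0$, independent of $\beta$ and $\ve$, such that
\begin{align}\label{a.3}
\rho\left(\beta\widehat D^{\beta,\ve}\right)\rho^{-1}=D^{\beta\ve}+B,
\end{align}
where $B$ is a self-adjoint bundle endomorphism with $|B|\leq C_1\ve/\beta$, and such that, whenever $C_1\ve/\beta\leq1$,
\begin{align}\label{a.4}
\left(\beta\widehat D^{\beta,\ve}\right)^2+C_2\frac\ve\beta\geq\frac14\left(k^F-\frac14|\omega|^2\right).
\end{align}
\end{prop}

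\begin{proof}
Let $\nabla'$ be the Levi-Civita connection of $g'$. Its Dirac operator is $\beta^{-1}D^{\beta\ve}$, so
$$
\rho\widetilde D\rho^{-1}=\beta^{-1}D^{\beta\ve}-c(d\log\rho)
+\frac14\sum_{a,b,l}g'\left(\widetilde\nabla_{e_a}e_b-\nabla'_{e_a}e_b,e_l\right)c(e_a)c(e_b)c(e_l).
$$
The operator $\rho\widehat D^{\beta,\ve}\rho^{-1}$ is the self-adjoint part of this with respect to $dv$. The term $c(d\log\rho)$ and the terms with a repeated index are skew-adjoint. The terms with three distinct indices are self-adjoint. Thus (\ref{a.3}) holds with
\begin{align}\label{a.5}
B=\frac\beta4\sum_{a<b<l}\Theta(e_a,e_b,e_l)\,c(e_a)c(e_b)c(e_l),
\end{align}
where $\Theta(X,Y,Z)$ is the cyclic sum of $g'(T(X,Y),Z)$, and $T$ is the torsion of $\widetilde\nabla$.

To compute $\Theta$, write $\iota_*X=\overline X+V_X$ with $V_X$ vertical. Since $\pi_*[\overline X,\overline Y]=[X,Y]$, formula (\ref{a.1}) gives
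$$
T(X,Y)=\pi_*\left(\nabla^G_{V_X}\overline Y-\nabla^G_{V_Y}\overline X\right).
$$
For a vertical field $V$ the bracket $[V,\overline Y]$ is vertical, so
$$
G\left(\nabla^G_V\overline Y,\overline Z\right)=G\left(\nabla^G_{\overline Y}V,\overline Z\right)=-G\left(V,\nabla^G_{\overline Y}\overline Z\right).
$$
Summing cyclically, we obtain
\begin{align}\label{a.6}
\Theta(X,Y,Z)=-G\left(V_X,[\overline Y,\overline Z]\right)-G\left(V_Y,[\overline Z,\overline X]\right)-G\left(V_Z,[\overline X,\overline Y]\right).
\end{align}
Only the vertical metric enters (\ref{a.6}), so $\Theta$ is independent of $\beta$ and $\ve$. It vanishes when $X,Y,Z\in\Gamma(F)$, because $\mF$ is integrable. Every nonzero coefficient in (\ref{a.5}) therefore has at least one argument $\ve h_s$, and is $O(\ve/\beta^2)$. This proves the bound on $B$.

Now let $\delta=C_1\ve/\beta\leq1$. For any smooth spinor $\sigma$, in $L^2$-norms,
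$$
\left\|(D^{\beta\ve}+B)\sigma\right\|^2
\geq\left\|D^{\beta\ve}\sigma\right\|^2-2\delta\left\|D^{\beta\ve}\sigma\right\|\|\sigma\|
\geq(1-\delta)\left\|D^{\beta\ve}\sigma\right\|^2-\delta\|\sigma\|^2.
$$
Apply (\ref{0.5}) to $D^{\beta\ve}$, and note that $\beta^2\ve^2\leq\ve/\beta$. Multiplication by $\rho$ is an isometry from $L^2(\rho^2dv)$ to $L^2(dv)$ which commutes with functions. So (\ref{a.4}) holds with $C_2=C+C_1\left(1+\frac14\max_M\left|k^F-\frac14|\omega|^2\right|\right)$.
\end{proof}

Consequently (\ref{0.6}) also holds for $D_c=\beta\widehat D^{\beta,\ve}$, as soon as $\ve/\beta$ is small enough.

\end{document}
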